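\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\SV}{SVec}

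\begin{document}

\title[Graded extensions and minimal non-degenerate extensions]{Centers of Graded Extensions and Minimal Non-Degenerate Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the criterion of Galindo and Venegas-Ram\'irez for the existence of a minimal non-degenerate extension of a braided fusion category, with Tannakian or super-Tannakian M\"uger center. Starting from the definition of the $H^4$-anomaly, we obtain the extension as a centralizer in a Drinfeld center. The proof uses neither the theory of braided $G$-crossed categories nor the $2$-categorical theory of fermionic actions.
\end{abstract}

\subjclass[2020]{18M20}
\maketitle

\section{Introduction}

This paper simplifies the proof of the theorem of Galindo and Venegas-Ram\'irez \cite{GV} that decides when a braided fusion category has a minimal non-degenerate extension.

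Let $\cB$ be a braided fusion category over $\mathbb{C}$, with M\"uger center $\cZ_2(\cB)$. A \emph{minimal non-degenerate extension} of $\cB$ is a full braided embedding of $\cB$ into a non-degenerate braided fusion category $\cM$ with
\[
\FPdim(\cM)=\FPdim(\cB)\FPdim(\cZ_2(\cB)).
\]
The notion goes back to M\"uger \cite{Mu1}. An unpublished example of Drinfeld, worked out in \cite{GV}, shows that such extensions need not exist.

By Deligne's theorem \cite{De}, $\cZ_2(\cB)$ is either $\Rep(G)$ for a finite group $G$, or $\Rep(\wG,z)$ for a finite group $\wG$ with a central element $z$ of order two. In the second case we put $G=\wG/\langle z\rangle$. In both cases $\Rep(G)\subseteq\cZ_2(\cB)$, and the de-equivariantization $\cB_G$ has a canonical braided $G$-action. In the first case $\cB_G$ is non-degenerate, and the action determines a class $O_4(\cB)\in H^4(G,\mathbb{C}^\times)$, the \emph{$H^4$-anomaly} (Definition~\ref{def:anomaly}). In the second case $\cZ_2(\cB_G)\cong\SV$, and the criterion involves fermionic actions (Definition~\ref{def:fermionic}).

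\begin{Theorem}[{\cite[Theorem 1.1]{GV}}]\label{thm:main}
Let $\cB$ and $G$ be as above.
\begin{enumerate}
\item[$(1)$] Suppose $\cZ_2(\cB)=\Rep(G)$. A minimal non-degenerate extension of $\cB$ exists if and only if $O_4(\cB)=0$.
\item[$(2)$] Suppose $\cZ_2(\cB)=\Rep(\wG,z)$. A minimal non-degenerate extension of $\cB$ exists if and only if one can find
\begin{enumerate}
\item[$(a)$] a minimal non-degenerate extension $\cS$ of $\cB_G$, and
\item[$(b)$] a fermionic action of $(\wG,z)$ on $\cS$ that preserves $\cB_G$ and induces the canonical $G$-action on it, such that
\item[$(c)$] $O_4(\cS^G)=0$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

The proof in \cite[Section 4.5]{GV} rests on four structural results:
\begin{itemize}
\item the classification of braided $G$-crossed extensions by morphisms of $3$-groups \cite[Theorem 7.12]{ENO};
\item the correspondence between braided $G$-crossed categories and braided categories containing $\Rep(G)$ \cite[Theorem 4.44]{DGNO};
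\item the description of centralizers and non-degeneracy under that correspondence \cite[Proposition 4.56]{DGNO};
\item the biequivalence between fermionic actions and categories over $\Rep(\wG,z)$ \cite[Section 3.3]{GV}.
\end{itemize}

We use none of these. In case (1), put $\cS=\cB_G$. The anomaly is by definition the defect in a pentagon identity, so when it vanishes we have an ordinary $G$-graded fusion category $\cC$ with $\cC_e=\cS$. The center $\cZ(\cC)$ contains copies of $\cB$ and $\cS^{\rev}$ that centralize each other, and we take
\begin{equation}\label{eq:formula}
\cM=C_{\cZ(\cC)}(\cS^{\rev}).
\end{equation}
This category is braided because it lies in a center, and M\"uger's centralizer theorem gives its non-degeneracy and its dimension. For the converse we take for $\cC$ the category of $\Fun(G)$-modules in $\cM$ and check the definition of the anomaly directly. We never have to extend the $G$-action from $\cS$ to $\cC$, or to braid two objects of non-trivial degree.

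\begin{Remark}
The fermionic biequivalence is replaced by a computation with odd functions on $\wG$ (Lemma~\ref{lem:fermionic}). It shows that every braided $G$-action on $\cS$ extending the canonical action on $\cB_G$ is fermionic. Johnson-Freyd and Reutter \cite{JR} proved that a category $\cS$ as in (a) always exists; we do not need this.
\end{Remark}

Several ingredients have earlier sources. The closest work in spirit is that of Johnson-Freyd, Ostrik and Yu \cite{JOY}. They compute the Witt group over $\Rep(G)$ using ordinary graded extensions, in the situation where $\cB_G$ is a Drinfeld center. Their argument calls on the $G$-crossed description of $\cZ(\cC)$ by Gelaki, Naidu and Nikshych \cite[Theorem 3.5]{GNN}, from which we borrow only the formula \eqref{eq:halfbraiding}. The factorization $\cZ(\cC)\cong\cM\boxtimes\cS^{\rev}$ is known once $\cM$ is given \cite[Corollary 3.30]{DMNO}, \cite{CGPW}; in \eqref{eq:formula} we use it to define $\cM$. Splitting off a non-degenerate factor is also used in \cite{GJ}.

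The grading and commutation isomorphisms of Section~\ref{sec:necessity} are a fragment of the constructions of Kirillov \cite{Ki} and M\"uger \cite{Mu2} (see also \cite{McR}), and we prove this fragment from scratch. By \cite[Proposition 8.11]{DN} and \cite{JMPP}, our categories $\cC$ do admit crossed braidings, although the proof has no use for them. The passage from (2) to (1) through the centralizer of $\Rep(G)$ follows \cite{GV,LKW}. The non-Tannakian case is phrased in terms of ordinary $G$-actions in \cite{JF} as well.

Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:fermionic} treats fermionic actions. In Section~\ref{sec:main} we unwind the definition of the anomaly, carry out the two constructions, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{DGNO,EGNO}. We suppress associativity and unit constraints, as well as the structure isomorphisms of tensor functors and group actions.

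\subsection{Graded fusion categories}

If $\cC=\bigoplus_{g\in G}\cC_g$ is a graded fusion category, then by \cite[Theorem 3.5.2]{EGNO}
\begin{equation}\label{eq:graded}
\FPdim(\cC)=|\{g\in G:\cC_g\neq0\}|\cdot\FPdim(\cC_e).
\end{equation}
We call $\cC$ a \emph{$G$-extension} of $\cC_e$ if every $\cC_g$ is non-zero.

\subsection{Braided fusion categories}

Given a braiding $c$ on $\cM$, we write $c^+_{X,Y}=c_{X,Y}$ and $c^-_{X,Y}=c_{Y,X}^{-1}$, and we let $\cM^{\rev}$ be $\cM$ with the braiding $c^-$. The \emph{centralizer} $C_\cM(\cK)$ of a fusion subcategory $\cK$ consists of the objects $X$ with $c_{Y,X}c_{X,Y}=\id$ for all $Y\in\cK$. Thus $\cZ_2(\cM)=C_\cM(\cM)$, and $\cM$ is \emph{non-degenerate} if this category is trivial.

For non-degenerate $\cM$, M\"uger's centralizer theorem (\cite{Mu1}, \cite[Theorems 3.10 and 3.14]{DGNO}) gives $C_\cM(C_\cM(\cK))=\cK$ and the first of the identities
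\begin{equation}\label{eq:mueger}
\FPdim(C_\cM(\cK))=\frac{\FPdim(\cM)}{\FPdim(\cK)},\qquad \cZ_2(C_\cM(\cK))=\cZ_2(\cK).
\end{equation}
The second follows, since both sides equal $\cK\cap C_\cM(\cK)$.

\subsection{The Drinfeld center}

An object of $\cZ(\cC)$ is an object $V\in\cC$ with a \emph{half-braiding}, that is, natural isomorphisms $\sigma_X\colon X\ot V\to V\ot X$ with $\sigma_{X\ot Y}=(\sigma_X\ot\id)(\id\ot\sigma_Y)$. The braiding of $(W,\sigma')$ with $(V,\sigma)$ is $\sigma_W$. The center of a fusion category $\cC$ is non-degenerate, of dimension $\FPdim(\cC)^2$ \cite[Sections 7.16 and 8.20]{EGNO}.

An object $V$ of a braided fusion category $\cS$ has two lifts $V^\pm=(V,c^\pm_{-,V})$ to $\cZ(\cS)$. If $\cS$ is non-degenerate, then
\begin{equation}\label{eq:factor}
\cS\boxtimes\cS^{\rev}\to\cZ(\cS),\qquad V\boxtimes W\mapsto V^+\ot W^-,
\end{equation}
is a braided equivalence \cite[Proposition 3.7]{DGNO}. Its tensor structure is given by the maps $c_{W,V}\colon W^-\ot V^+\to V^+\ot W^-$.

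\subsection{Group actions and (de)equivariantization}\label{sec:deeq}

Let $G$ act on $\cS$ by braided autoequivalences $g_*$. The \emph{equivariantization} $\cS^G$ is the braided category of objects $V\in\cS$ equipped with isomorphisms $\tau_g\colon g_*V\to V$ such that $\tau_{gh}=\tau_g\circ g_*(\tau_h)$.

Let $A=\Fun(G)$, regarded as a commutative algebra in $\Rep(G)$ through left translations. Each $g\in G$ defines an automorphism of this algebra by right translation, $(ga)(x)=a(xg)$. Suppose that $\Rep(G)$ is contained in a braided fusion category $\cM$. A left $A$-module $(X,\lambda_X)$ in $\cM$ has two right $A$-actions commuting with $\lambda_X$, namely
\[
\mu_X=\lambda_X\circ c^-_{X,A}\qquad\text{and}\qquad \mu^+_X=\lambda_X\circ c^+_{X,A}.
\]
We use $\mu_X$ to form tensor products over $A$. The actions $\lambda$ and $\mu$ on $X\ot_AY$ are then induced by $\lambda_X\ot\id$ and $\id\ot\mu_Y$. In this way the left $A$-modules form a fusion category $\cM_G$, the \emph{de-equivariantization}, and $\FPdim(\cM_G)=\FPdim(\cM)/|G|$ \cite[Section 4.2]{DGNO}.

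If $\Rep(G)\subseteq\cZ_2(\cB)$, the two right actions agree on $\cB_G$, and $c$ descends to a braiding of $\cB_G$. The \emph{canonical action} of $G$ on $\cB_G$ is
\[
g_*(V,\lambda_V)=\bigl(V,\lambda_V(g^{-1}\ot\id)\bigr).
\]
It is the identity on morphisms, we have $g_*h_*=(gh)_*$ and $g_*(V\ot_AW)=g_*V\ot_Ag_*W$, and the unit constraint is $g\colon g_*A\to A$. The operations $\cB\mapsto\cB_G$ and $\cS\mapsto\cS^G$ are mutually inverse, and $\cZ_2(\cB_G)=\cZ_2(\cB)_G$ \cite[Theorem 4.18, Propositions 4.19 and 4.30]{DGNO}. In particular, $\FPdim(\cS^G)=|G|\FPdim(\cS)$, and $\cS$ is non-degenerate exactly when $\cZ_2(\cS^G)=\Rep(G)$.

\section{Actions of super-groups}\label{sec:fermionic}

In this section we show that the fermionic requirement in Theorem~\ref{thm:main}\,(2)(b) holds automatically. Recall that $\Rep(\wG,z)$ is $\Rep(\wG)$ with the super-symmetry in which parity is given by the action of $z$. Fix a section $s\colon G\to\wG$ with $s(e)=e$. The cocycle $\alpha\in Z^2(G,\mathbb{Z}/2\mathbb{Z})$ of the super-group is defined by $s(g)s(h)=z^{\alpha(g,h)}s(gh)$.

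\begin{Definition}[{\cite[Section 3]{GV}}]\label{def:fermionic}
Let $\cS$ be a braided fusion category with a \emph{fermion} $f$, that is, an object with an isomorphism $m\colon f\ot f\to\mathbf{1}$ and with $c_{f,f}=-\id$. A \emph{fermionic action} of $(\wG,z)$ on $\cS$ is a braided $G$-action together with isomorphisms $\eta_g\colon g_*f\to f$ such that
\begin{equation}\label{eq:fermionic}
m\circ(\eta_g\ot\eta_g)=g_*(m),\qquad \eta_g\circ g_*(\eta_h)=(-1)^{\alpha(g,h)}\eta_{gh}.
\end{equation}
\end{Definition}

The definition in \cite{GV} also asks that $\eta_g$ respect the half-braiding $c_{-,f}$, which is automatic because $g_*$ is braided. In Theorem~\ref{thm:main}, $f$ is the non-trivial simple object of $\cZ_2(\cB_G)$.

\begin{Lemma}\label{lem:fermionic}
Let $\cZ_2(\cB)=\Rep(\wG,z)$, and let $\cS$ be a braided fusion category containing $\cB_G$. Every braided $G$-action on $\cS$ that extends the canonical action on $\cB_G$ underlies a fermionic action of $(\wG,z)$.
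\end{Lemma}

\begin{proof}
Conditions \eqref{eq:fermionic} involve only objects of $\cB_G$, so it is enough to treat the canonical action. Decompose $\Fun(\wG)=A\oplus f$ into the functions that are even and odd under $z$. Then $f$ is an $A$-module in $\Rep(\wG,z)$. As an ordinary module it is freely generated by any odd function with values $\pm1$, so pointwise multiplication is an isomorphism $m\colon f\ot_Af\to A$. Since $f$ is odd, $c_{f,f}=-\id$. Hence $f$ is the non-trivial simple object of the two-dimensional category $\cZ_2(\cB_G)=\Rep(\wG,z)_G$.

Let $\eta_g\colon f\to f$ be right translation by $s(g)$. Translations are algebra maps, so
\[
\eta_g(g^{-1}(a)\varphi)=a\,\eta_g(\varphi),\qquad \eta_g(\varphi)\eta_g(\psi)=g(\varphi\psi)\qquad(a\in A,\ \varphi,\psi\in f).
\]
Thus $\eta_g$ is a module isomorphism $g_*f\to f$ satisfying the first condition in \eqref{eq:fermionic}. The second holds because translation by $z$ acts on $f$ as $-1$.
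\end{proof}

\section{Minimal non-degenerate extensions}\label{sec:main}

\subsection{The $H^4$-obstruction}

We first recall from \cite{ENO} how the anomaly is defined. Let $\cS$ be a non-degenerate braided fusion category. An invertible $\cS$-bimodule category $\cX$ determines a braided autoequivalence $T_\cX$ of $\cZ(\cS)$. It is characterized by isomorphisms
\[
-\ot Z\;\cong\;T_\cX(Z)\ot-
\]
of bimodule endofunctors of $\cX$, natural and monoidal in $Z\in\cZ(\cS)$. Moving $Z$ past $\cY$ and then past $\cX$ identifies $T_{\cX\boxtimes_\cS\cY}$ with $T_\cX T_\cY$. The resulting monoidal functor
\[
T\colon\underline{\operatorname{BrPic}(\cS)}\to\underline{\operatorname{Aut}^{\rm br}_\ot(\cZ(\cS))}
\]
is an equivalence \cite[Theorem 1.1]{ENO}. The equivalence $\Phi\colon\underline{\operatorname{Aut}^{\rm br}_\ot(\cS)}\to\underline{\operatorname{Pic}(\cS)}$ inverse to alpha-induction is obtained from it: regarding module categories as bimodule categories, one has $T_{\Phi(F)}\cong F\boxtimes\Id$ under \eqref{eq:factor}, monoidally in $F$ \cite[Theorem 5.2 and its proof]{ENO}.\footnote{With the opposite convention for turning modules into bimodules, the two factors trade places. This amounts to reversing all braidings, which does not affect the existence of minimal non-degenerate extensions.}

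Let $\rho$ be a braided $G$-action on $\cS$. Represent $\Phi\circ\rho$ by bimodule categories $\cC_g$ and bimodule equivalences $M_{g,h}\colon\cC_g\boxtimes_\cS\cC_h\to\cC_{gh}$, and choose isomorphisms of bimodule functors
\[
a_{g,h,k}\colon M_{gh,k}(M_{g,h}\boxtimes\Id)\to M_{g,hk}(\Id\boxtimes M_{h,k}).
\]
We take $\cC_e=\cS$, and we let $M$ and $a$ be given by the bimodule structures when an index equals~$e$. The pentagon for $a$ commutes up to scalars, which form a normalized $4$-cocycle on $G$. Rescaling $a$ by a $3$-cochain changes this cocycle by the corresponding coboundary \cite[Section 8.6]{ENO}.

\begin{Definition}\label{def:anomaly}
The class of this cocycle is the \emph{$H^4$-obstruction} $O_4(\rho)\in H^4(G,\mathbb{C}^\times)$. If $\cZ_2(\cB)=\Rep(G)$, the \emph{$H^4$-anomaly} $O_4(\cB)$ is the $H^4$-obstruction of the canonical action on $\cB_G$.
\end{Definition}

We now write out what it means for this class to vanish. Let $\cC$ be a $G$-extension of $\cS$, and let $G$ act on $\cS$ or on $\cZ(\cS)$. Consider natural isomorphisms $u_{X,V}\colon X\ot V\to g_*V\ot X$ in $\cC$, where $g\in G$, $X\in\cC_g$, and $V$ runs over the category acted on. We call such a family \emph{multiplicative} if
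\begin{align}
u_{X\ot Y,V}&=(u_{X,h_*V}\ot\id_Y)(\id_X\ot u_{Y,V}),\qquad X\in\cC_g,\ Y\in\cC_h,\label{eq:m1}\\
u_{X,V\ot W}&=(\id_{g_*V}\ot u_{X,W})(u_{X,V}\ot\id_W).\label{eq:m2}
\end{align}
We say that $\cC$ \emph{realizes} $\rho$ if there are multiplicative families
\[
u^+_{X,V}\colon X\ot V\to g_*V\ot X,\qquad u^-_{X,V}\colon X\ot V\to V\ot X\qquad(V\in\cS),
\]
for $\rho$ and for the trivial action respectively, such that $u^\pm_{X,V}=c^\pm_{X,V}$ when $X\in\cS$.

\begin{Lemma}\label{lem:unwind}
We have $O_4(\rho)=0$ if and only if some $G$-extension of $\cS$ realizes $\rho$.
\end{Lemma}

\begin{proof}
First, $O_4(\rho)=0$ if and only if the components and the tensor product of some $G$-extension represent $\Phi\circ\rho$. This is the basic property of the cocycle in \cite{ENO}, and we recall the reason. In any $G$-extension the components are invertible bimodule categories and the tensor product induces equivalences $M_{g,h}$ \cite[Theorem 6.1]{ENO}; the associator is then a choice of $a$ with trivial cocycle. Conversely, if $O_4(\rho)=0$, rescaling $a$ makes $\cC=\bigoplus_g\cC_g$ a monoidal category. For $X\in\cC_g$, the right $\cS$-module functor $X\ot-\colon\cS\to\cC_g$ has both adjoints as a module functor, since $\cS$ is fusion. Applying $-\boxtimes_\cS\cC$, we see that the right $\cC$-module functor $X\ot-\colon\cC\to\cC$ does too. So $X$ has duals, and $\cC$ is a fusion category.

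Since $T$ is an equivalence, a $G$-extension $\cC$ represents $\Phi\circ\rho$ exactly when the action $g\mapsto T_{\cC_g}$ on $\cZ(\cS)$ is isomorphic to $\rho\boxtimes\Id$. Such an isomorphism is the same as a multiplicative family $u_{X,Z}$ for $\rho\boxtimes\Id$ that equals the half-braiding of $Z$ when $X\in\cS$. Indeed, \eqref{eq:m1} with $g=e$ or $h=e$ says that $u_{-,Z}$ is an isomorphism of bimodule functors on each component, so that it identifies $T_{\cC_g}(Z)$ with $g_*Z$. Then \eqref{eq:m2} says that this identification is monoidal in $Z$, and \eqref{eq:m1} in general says that it respects products in $G$.

Restricting $u$ to the two factors of \eqref{eq:factor} gives $u^+$ and $u^-$. Conversely, given $u^\pm$, put
\[
u_{X,V\boxtimes W}=(\id\ot u^-_{X,W})(u^+_{X,V}\ot\id).
\]
This family satisfies \eqref{eq:m1} and is the half-braiding for $X\in\cS$. For \eqref{eq:m2} we only need compatibility with the tensor structure of \eqref{eq:factor}, namely
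\[
(c_{W,g_*V}\ot\id_X)(\id_W\ot u^+_{X,V})(u^-_{X,W}\ot\id_V)=(\id_{g_*V}\ot u^-_{X,W})(u^+_{X,V}\ot\id_W)(\id_X\ot c_{W,V}).
\]
This is the naturality of $u^-_{-,W}$ with respect to the morphism $u^+_{X,V}$, expanded by \eqref{eq:m1}.
\end{proof}

\subsection{From graded extensions to minimal extensions}

\begin{Proposition}\label{prop:sufficiency}
Let $\rho$ be a braided $G$-action on a non-degenerate braided fusion category $\cS$, and let $\cC$ be a $G$-extension realizing $\rho$. Then $\cS^{\rev}$ embeds in $\cZ(\cC)$, and its centralizer is a minimal non-degenerate extension of $\cS^G$.
\end{Proposition}

\begin{proof}
The assignment $W\mapsto(W,u^-_{-,W})$ is a full braided embedding $\cS^{\rev}\to\cZ(\cC)$. For $(V,\tau)\in\cS^G$, define
\begin{equation}\label{eq:halfbraiding}
\sigma_X=(\tau_g\ot\id_X)\circ u^+_{X,V}\colon X\ot V\to V\ot X,\qquad X\in\cC_g.
\end{equation}
This is a half-braiding, by \eqref{eq:m1}, the naturality of $u^+$ and the relation $\tau_{gh}=\tau_g\circ g_*(\tau_h)$. The functor $(V,\tau)\mapsto(V,\sigma)$ is monoidal by \eqref{eq:m2}, and it is braided because $\sigma_X=c_{X,V}$ for $X\in\cS$. A morphism $\varphi\colon V\to V'$ in $\cS$ respects the half-braidings at a non-zero $X\in\cC_g$ exactly when $\varphi\tau_g=\tau'_g\,g_*(\varphi)$. As every $\cC_g$ is non-zero, we obtain a full braided embedding $\cS^G\to\cZ(\cC)$.

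The two braidings between $(V,\sigma)$ and $(W,u^-_{-,W})$ are $c_{W,V}$ and $c_{W,V}^{-1}$. Hence $\cS^G$ lies in $\cM=C_{\cZ(\cC)}(\cS^{\rev})$. By \eqref{eq:mueger} and \eqref{eq:graded}, $\cM$ is non-degenerate and
\[
\FPdim(\cM)=\frac{\bigl(|G|\FPdim(\cS)\bigr)^2}{\FPdim(\cS)}=|G|\FPdim(\cS^G).\qedhere
\]
\end{proof}

\subsection{From minimal extensions to graded extensions}\label{sec:necessity}

Let $\cM$ be a braided fusion category containing $\Rep(G)$. In the notation of Section~\ref{sec:deeq}, we say that $X\in\cM_G$ has \emph{degree} $g$ if
\begin{equation}\label{eq:degree}
\mu_X^+=\mu_X\circ(\id_X\ot g^{-1}).
\end{equation}

\begin{Lemma}\label{lem:grading}
The degree defines a $G$-grading of $\cM_G$ with trivial component $C_\cM(\Rep(G))_G$.
\end{Lemma}

\begin{proof}
The map $A\ot A\to\bigoplus_{g\in G}A$, $a\ot a'\mapsto(a\,g^{-1}(a'))_g$, is an isomorphism of left $A$-modules. Applying $X\ot_A-$ gives an isomorphism
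\[
\gamma\colon X\ot A\to\bigoplus_{g\in G}X\qquad\text{with components}\qquad\gamma_g=\mu_X(\id\ot g^{-1}).
\]
Let $A$ act on $X\ot A$ on the left through $X$ and on the right by multiplication. Any right action $\nu$ on $X$ commuting with $\lambda_X$ is then a bimodule epimorphism $X\ot A\to(X,\lambda_X,\nu)$. Thus $(X,\lambda_X,\mu_X^+)$ is a quotient of the bimodule $X\ot A\cong\bigoplus_g(X,\lambda_X,\gamma_g)$. If $X$ is simple, some summand maps to it by a non-zero scalar, by Schur's lemma, and so $\mu_X^+=\gamma_g$. This $g$ is unique, because the components of the isomorphism $\gamma$ are distinct. Hence every simple module has exactly one degree.

Let $X$ and $Y$ have degrees $g$ and $h$. The action $\mu^+$ on $X\ot_AY$ is induced by $(\mu_X^+\ot\id)(\id\ot c_{Y,A})$. By \eqref{eq:degree}, after projection to $X\ot_AY$ this map agrees with
\[
\id_X\ot\mu_Y^+(\id\ot g^{-1})=\id_X\ot\mu_Y(\id\ot h^{-1}g^{-1}).
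\]
So $X\ot_AY$ has degree $gh$.

Finally, put $Q=c_{A,X}c_{X,A}$, so that $\mu_X^+=\mu_XQ$. Since $Q$ commutes with each $\id\ot g^{-1}$, the equality $\mu_XQ=\mu_X$ is equivalent to $\gamma Q=\gamma$, that is, to $Q=\id$. As $A$ contains every irreducible representation of $G$, this says that $X$ centralizes $\Rep(G)$.
\end{proof}

\begin{Proposition}\label{prop:necessity}
Let $\cZ_2(\cB)=\Rep(G)$, and let $\cM$ be a minimal non-degenerate extension of $\cB$. Then $\cM_G$ is a $G$-extension of $\cB_G$ that realizes the canonical action.
\end{Proposition}

\begin{proof}
The inclusion $\cB\subseteq C_\cM(\Rep(G))$ is an equality, since the dimensions agree by \eqref{eq:mueger}. So the trivial component of $\cM_G$ is $\cB_G$. Since $\FPdim(\cM_G)=|G|\FPdim(\cB_G)$, every component is non-zero by \eqref{eq:graded}.

We claim that $c^+$ and $c^-$ descend to the required families $u^+$ and $u^-$. Let $X\in\cM_G$ have degree $g$, let $V\in\cB_G$, and let $(b,k)$ be either $(c^+,g)$ or $(c^-,e)$. Write $p\colon V\ot X\to k_*V\ot_AX$ for the projection. In both cases
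\[
p\,(\mu_V\ot\id_X)=p\,\bigl(\id_V\ot\lambda_X(k\ot\id_X)\bigr),\qquad \lambda_X(k\ot\id_X)\,b_{X,A}=\mu_X.
\]
The first identity is the defining relation of $k_*V\ot_AX$. The second is \eqref{eq:degree} when $b=c^+$, and the definition of $\mu_X$ when $b=c^-$. Together with naturality and the hexagon axiom, they give
\begin{equation}\label{eq:descent}
\begin{aligned}
p\,b_{X,V}(\id_X\ot\mu_V)&=p\,(\mu_V\ot\id_X)(\id_V\ot b_{X,A})(b_{X,V}\ot\id_A)\\
&=p\,(\id_V\ot\mu_X)(b_{X,V}\ot\id_A).
\end{aligned}
\end{equation}
Because $V$ centralizes $A$, we have $\mu_Vb_{A,V}=\lambda_V$. Precomposing \eqref{eq:descent} with $\id_X\ot b_{A,V}$ therefore yields
\[
p\,b_{X,V}(\id_X\ot\lambda_V)=p\,(\id_V\ot\mu_X)\,b_{X\ot A,V}=p\,b_{X,V}(\mu_X\ot\id_V).
\]
So $p\,b_{X,V}$ factors through a natural epimorphism
\[
u^\pm_{X,V}\colon X\ot_AV\to k_*V\ot_AX.
\]
By \eqref{eq:descent} it respects the right actions $\mu$, and hence the left actions $\lambda=\mu\circ c_{A,-}$. It is an isomorphism, because its source and target have the same Frobenius--Perron dimension. Identities \eqref{eq:m1} and \eqref{eq:m2} are the two hexagon axioms for $b$, passed to the quotients. For $X\in\cB_G$, the maps $u^\pm_{X,V}$ are the braiding of $\cB_G$ and its reverse, by the definition of that braiding.
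\end{proof}

\subsection{The existence criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $O_4(\cB)=0$, then Lemma~\ref{lem:unwind} and Proposition~\ref{prop:sufficiency} give a minimal non-degenerate extension of $(\cB_G)^G\cong\cB$. The converse follows from Proposition~\ref{prop:necessity} and Lemma~\ref{lem:unwind}.

(2) Let $\cM$ be a minimal non-degenerate extension of $\cB$, so that $\FPdim(\cM)=2|G|\FPdim(\cB)$. Put $\cD=C_\cM(\Rep(G))\supseteq\cB$. By \eqref{eq:mueger},
\[
\cZ_2(\cD)=\Rep(G),\qquad\FPdim(\cD)=\FPdim(\cM)/|G|=2\FPdim(\cB).
\]
Hence $\cS=\cD_G$ is non-degenerate, contains $\cB_G$, and has dimension $2\FPdim(\cB_G)$. This is (a). The canonical action on $\cD_G$ restricts to the canonical action on $\cB_G$, so Lemma~\ref{lem:fermionic} gives (b). The displayed equalities also show that $\cM$ is a minimal non-degenerate extension of $\cD\cong\cS^G$, so part (1) gives (c).

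Conversely, assume (a), (b) and (c). By (b), $\cB\cong(\cB_G)^G$ is a fusion subcategory of $\cS^G$. By (c) and part (1), $\cS^G$ has a minimal non-degenerate extension $\cM$. By (a),
\[
\FPdim(\cM)=|G|^2\FPdim(\cS)=2|G|^2\FPdim(\cB_G)=2|G|\FPdim(\cB).
\]
Since $\FPdim(\cZ_2(\cB))=2|G|$, the extension $\cB\subseteq\cM$ is minimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGPW} Cui S.X., Galindo C., Plavnik J.Y., Wang Z., On gauging symmetry of modular categories, \emph{Comm. Math. Phys.} \textbf{348} (2016), 1043--1064.

\bibitem{DMNO} Davydov A., M\"uger M., Nikshych D., Ostrik V., The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} \textbf{677} (2013), 135--177.

\bibitem{DN} Davydov A., Nikshych D., Braided Picard groups and graded extensions of braided tensor categories, \emph{Selecta Math. (N.S.)} \textbf{27} (2021), 65, arXiv:2006.08022.

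\bibitem{De} Deligne P., Cat\'egories tensorielles, \emph{Mosc. Math. J.} \textbf{2} (2002), 227--248.

\bibitem{DGNO} Drinfeld V., Gelaki S., Nikshych D., Ostrik V., On braided fusion categories. I, \emph{Selecta Math. (N.S.)} \textbf{16} (2010), 1--119, arXiv:0906.0620.

\bibitem{EGNO} Etingof P., Gelaki S., Nikshych D., Ostrik V., \emph{Tensor categories}, Math. Surveys Monogr., Vol.~205, American Mathematical Society, Providence, RI, 2015.

\bibitem{ENO} Etingof P., Nikshych D., Ostrik V., Fusion categories and homotopy theory, \emph{Quantum Topol.} \textbf{1} (2010), 209--273, arXiv:0909.3140.

\bibitem{GV} Galindo C., Venegas-Ram\'irez C.F., Categorical fermionic actions and minimal modular extensions, \emph{SIGMA} \textbf{21} (2025), 085, 35~pages, arXiv:1712.07097.

\bibitem{GJ} Gannon T., Jones C., Vanishing of categorical obstructions for permutation orbifolds, \emph{Comm. Math. Phys.} \textbf{369} (2019), 245--259, arXiv:1804.08343.

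\bibitem{GNN} Gelaki S., Naidu D., Nikshych D., Centers of graded fusion categories, \emph{Algebra Number Theory} \textbf{3} (2009), 959--990, arXiv:0905.3117.

\bibitem{JF} Johnson-Freyd T., Schopieray's Galois-modular extension conjecture, arXiv:2601.23192.

\bibitem{JOY} Johnson-Freyd T., Ostrik V., Yu Z., On the structure of Witt groups and minimal extension conjecture, arXiv:2601.09060.

\bibitem{JR} Johnson-Freyd T., Reutter D., Minimal nondegenerate extensions, \emph{J. Amer. Math. Soc.} \textbf{37} (2024), 81--150, arXiv:2105.15167.

\bibitem{JMPP} Jones C., Morrison S., Penneys D., Plavnik J., Extension theory for braided-enriched fusion categories, arXiv:1910.03178.

\bibitem{Ki} Kirillov A., Jr., Modular categories and orbifold models II, arXiv:math/0110221.

\bibitem{LKW} Lan T., Kong L., Wen X.-G., Modular extensions of unitary braided fusion categories and $2+1$D topological/SPT orders with symmetries, \emph{Comm. Math. Phys.} \textbf{351} (2017), 709--739.

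\bibitem{McR} McRae R., Twisted modules and $G$-equivariantization in logarithmic conformal field theory, arXiv:1910.13226.

\bibitem{Mu1} M\"uger M., On the structure of modular categories, \emph{Proc. London Math. Soc.} \textbf{87} (2003), 291--308, arXiv:math/0201017.

\bibitem{Mu2} M\"uger M., Galois extensions of braided tensor categories and braided crossed $G$-categories, \emph{J.~Algebra} \textbf{277} (2004), 256--281, arXiv:math/0209093.

\end{thebibliography}

\end{document}
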